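\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\A}{A_\Gamma}
\newcommand{\PAut}{\Sigma\mathrm{PAut}}
\newcommand{\POut}{\Sigma\mathrm{POut}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Inn}{\mathrm{Inn}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}

\title{Tori, forests and the cohomology of pure symmetric automorphisms of right-angled Artin groups}
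\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ardaiz-Gale's computation of the integral cohomology of the groups $\POut(\A)$ and $\PAut(\A)$ of pure symmetric (outer) automorphisms of a right-angled Artin group. A union of subtori of a torus is a classifying space for $\POut(\A)$. Sorting its points by which coordinates vanish cuts it into open cells, one for each essential vertex type, and each cell is the top cell of a subtorus. This gives the cohomology groups together with a basis of monomials in classes of degree one. The same basis lets us prove the Generalized Brownstein--Lee Conjecture in all degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be the right-angled Artin group (RAAG) of a finite graph $\G$. The automorphisms of $\A$ that preserve the conjugacy class of every vertex form the {\sl pure symmetric} automorphism group $\PAut(\A)$, whose image in the outer automorphism group is denoted $\POut(\A)$. We assume throughout that no vertex of $\G$ is adjacent to all the others. Deleting such vertices changes neither group.

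For free groups, the cohomology of these groups was determined by Jensen, McCammond and Meier \cite{JMM}, who confirmed a presentation conjectured by Brownstein and Lee \cite{BL}. Their tool was the equivariant spectral sequence of the action on the contractible complex of McCullough and Miller \cite{MM}. Ardaiz-Gale and Mart\'inez-P\'erez \cite{AM} constructed such a complex $\MM_\G$ for every RAAG, and Ardaiz-Gale \cite{Ard} used it to extend the method of \cite{JMM} and obtain the following two theorems. The terminology is recalled in Section \ref{sec:MM}.

\begin{teoA}
The group $H^q(\POut(\A))$ is free abelian, and its rank is the number $K_q$ of essential vertex types of rank $q$. The ring $H^*(\POut(\A))$ is generated by the degree one classes $\bar\gamma^u_A$ dual to the canonical partial conjugations.
\end{teoA}

\begin{teoB}
If $N_j$ denotes the number of $j$-cliques of $\G$, with $N_0=1$, then
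$$H^q(\PAut(\A))\cong\bigoplus_{i+j=q}\Z^{K_iN_j},$$
and the ring $H^*(\PAut(\A))$ is generated in degree one.
\end{teoB}

The work in \cite{Ard} lies in showing that inessential vertex types contribute nothing to the spectral sequence. This takes an analysis of how splittings of petals interact, the construction of essential covers, the contractibility of a family of peripheral complexes, and a filtration of the first page.

Our proof needs none of these steps and no equivariant spectral sequence. We realize $K(\POut(\A),1)$ as a union $X$ of subtori of a torus. The set of nonzero coordinates of a point of $X$ turns out to be a partial order on the vertices of $\G$, of a kind that we call a {\sl $\G$-forest}. The points with a given $\G$-forest form one open cell, which is the top cell of a subtorus. These subtori are therefore a basis of the homology, and they are exactly the tori of the essential vertex types. A triangular pairing with monomials then gives generation in degree one.

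Like \cite{Ard}, we take as given the presentation of $\PAut(\A)$ from \cite{KP} and the construction and contractibility of $\MM_\G$ from \cite{AM}. Everything else that we quote is standard, and no lemma of \cite{Ard} is used.

The closest earlier argument is due to Griffin \cite{Gri}. For the Fouxe-Rabinovitch group of a free product, and so for $\PAut(F_n)$, he builds a classifying space as a union of diagonal subspaces of a product, indexed by forest posets. He proves that it is aspherical using the coset complexes of Abels and Holz \cite{AH}, and reads off its homology. We owe this plan to him, and Proposition \ref{prop:model} adapts his asphericity argument. What we add is Section \ref{sec:forests}, which finds the forests for an arbitrary graph and for the outer group and matches them with the essential vertex types, together with the resulting monomial basis. Theorem B is deduced from Theorem A by the Leray--Hirsch theorem, as in \cite{JMM,Ard}.

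The monomial basis also determines the ring. For distinct non-adjacent vertices $u,v$, let $D^v$ be the component of $\G-\st(u)$ that contains $v$, and $D^u$ the component of $\G-\st(v)$ that contains $u$. A component of both $\G-\st(u)$ and $\G-\st(v)$ is called {\sl shared} \cite{DW}.

\begin{teoC}
The ring $H^*(\PAut(\A))$ is the exterior algebra over $\Z$ on the classes $\gamma^u_A$, for $u$ a vertex and $A$ a component of $\G-\st(u)$, modulo the relations
$$\gamma^u_{D^v}\gamma^v_{D^u}=0,\qquad
\gamma^u_C\gamma^v_C=\gamma^u_C\gamma^v_{D^u}+\gamma^u_{D^v}\gamma^v_C,$$
for all distinct non-adjacent $u,v$ and all their shared components $C$.
\end{teoC}

This is the Generalized Brownstein--Lee Conjecture of \cite{Ard}. It is proved there in degrees at most two, and it is observed there that the rational version follows from \cite{MaMe} for a restricted class of graphs.

Section \ref{sec:MM} fixes notation and states the results that we quote. Section \ref{sec:forests} contains all the combinatorics needed for Theorem A, which is proved in Section \ref{sec:out}. Theorem B is proved in Section \ref{sec:aut}. Section \ref{sec:ring}, on which the earlier sections do not depend, proves Theorem C.

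\section{The McCullough--Miller complex}\label{sec:MM}

Fix a total order $<$ on the vertex set $V$ of $\G$. The star $\st(u)$ consists of $u$ and its neighbours. We write $\G_u$ for the induced subgraph $\G-\st(u)$, which is nonempty by our assumption, and $m_u$ for its least vertex. A subset of $\G_u$ is {\sl canonical} if it does not contain $m_u$. A triple of vertices is {\sl independent} if they are distinct and pairwise non-adjacent. All (co)homology has integer coefficients, and we put $G=\POut(\A)$.

\subsection{Partial conjugations}
If $P$ is a union of components of $\G_u$, the {\sl partial conjugation} $C^u_P$ sends $w$ to $uwu^{-1}$ for $w\in P$ and fixes the other vertices. It is called canonical if $P$ is.

\begin{teo}[Koban--Piggott \cite{KP}]\label{teo:KP}
The group $\PAut(\A)$ has a presentation whose generators are the $C^u_A$, for $u\in V$ and $A$ a component of $\G_u$, and whose relators are all commutators.
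\end{teo}

So the $C^u_A$ form a basis of the abelianization of $\PAut(\A)$. Let $\gamma^u_A\in H^1(\PAut(\A))$ be the dual basis. Conjugation by $u$ is $\prod_A C^u_A$, so the canonical $C^u_A$ form a basis of the abelianization of $G$. Let $\bar\gamma^u_A\in H^1(G)$ be the dual basis.

We identify the abelianization of $G$ with the group $L$ of families $x=(x_u)_{u\in V}$ of functions $x_u\colon\G_u\to\Z$ that are constant on components and satisfy $x_u(m_u)=0$. The quotient map $\pi\colon G\to L$ sends a canonical $C^u_P$ to the indicator function of $P$ in position $u$.

\subsection{Vertex types}
By a {\sl family of partitions} $\tau=(\tau_u)_{u\in V}$ we mean a partition $\tau_u$ of each $\G_u$ into unions of components, called {\sl petals}. The petal containing $m_u$ is the {\sl root petal}; the others are canonical. We write $v\sim_u w$ if $v,w\in\G_u$ lie in the same petal of $\tau_u$. This always holds when $v,w\in\G_u$ are equal or adjacent.

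For distinct non-adjacent $u,v$, the partitions $\tau_u$ and $\tau_v$ {\sl cross} if a petal of $\tau_u$ not containing $v$ meets a petal of $\tau_v$ not containing $u$.

\begin{defi}[Vertex type, rank, essential]
A {\sl vertex type} is a family of partitions no two of which cross. Equivalently,
\begin{equation}\label{eq:V}
v\sim_u w\quad\text{or}\quad u\sim_v w\qquad\text{for every independent triple }(u,v,w).
\end{equation}
Its {\sl rank} $\rk(\tau)$ is the total number of canonical petals of the $\tau_u$. It is {\sl essential} if no canonical petal can be split so as to give another vertex type.
\end{defi}

The vertex types form the {\sl Whitehead poset} $\Wh_\G$, where $\sigma\le\tau$ means that each $\tau_u$ refines $\sigma_u$. By \eqref{eq:V}, every coarsening of a vertex type is a vertex type. In particular $\sigma$ and $\tau$ have a meet $\sigma\wedge\tau$, their finest common coarsening.

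Let $G_\tau\le G$ be generated by the images of the $C^u_P$, for $u\in V$ and $P$ a petal of $\tau_u$. The canonical petals suffice to generate it. The complex $\MM_\G$ is the realization of the poset of cosets $gG_\tau$, for $g\in G$ and $\tau\in\Wh_\G$, ordered by inclusion. (In the language of \cite{AM}, the coset $gG_\tau$ is the class of $\tau$ marked by the basis $g(V)$.)

\begin{teo}[{Ardaiz-Gale--Mart\'inez-P\'erez \cite[Theorems A and B]{AM}}]\label{teo:AM}
The groups $G_\tau$ are abelian and the complex $\MM_\G$ is contractible.
\end{teo}

\section{Essential vertex types and $\G$-forests}\label{sec:forests}

\begin{defi}[$\G$-forest, branch]
A {\sl $\G$-forest} is a strict partial order $\prec$ on $V$ such that:
\begin{itemize}
\item[(F1)] for each $u$, the set $U(u)=\{w\mid u\prec w\}$ is a canonical union of components of $\G_u$, possibly empty;
\item[(F2)] if $u\prec w$ and $v\prec w$, then $u$ and $v$ are equal, adjacent or comparable.
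\end{itemize}
We also regard it as the set $F$ of pairs $(u,w)$ with $u\prec w$. The {\sl branches} at $u$ are the classes of the equivalence relation on $U(u)$ generated by adjacency and by $\prec$. They are unions of components of $\G_u$.
\end{defi}

Given a family of partitions $\tau$, write $u\prec_\tau w$ if $w$ lies in a canonical petal of $\tau_u$.

\begin{lem}\label{lem:key}
A family of partitions $\tau$ is a vertex type if and only if $\prec_\tau$ is a $\G$-forest and $v\sim_u w$ whenever $u\prec_\tau v\prec_\tau w$.
\end{lem}

\begin{proof}
Write $\prec$ for $\prec_\tau$, and let $\tau$ be a vertex type. Condition (F1) is clear.

Suppose that $u\prec v$ and $v\prec u$. By symmetry we may assume $m_u\le m_v$. Put $w=m_u$. Since $v\not\sim_u w$, we have $w\in\G_v$. Hence $w=m_v$, and so $u\not\sim_v w$. This contradicts \eqref{eq:V}, so $\prec$ is asymmetric.

Let $u\prec v\prec w$. By asymmetry $u$ lies in the root petal of $\tau_v$, so $u\not\sim_v w$. Thus $(u,v,w)$ is independent, and \eqref{eq:V} gives $v\sim_u w$. In particular $u\prec w$, so $\prec$ is transitive.

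If $(u,v,w)$ violated (F2), then $v$ would lie in the root petal of $\tau_u$, $u$ would lie in that of $\tau_v$, and $w$ would lie in neither. This contradicts \eqref{eq:V}.

For the converse, let $(u,v,w)$ be independent. As \eqref{eq:V} is symmetric in $u$ and $v$, we may assume $v\not\prec u$. If $v\not\prec w$, then $u$ and $w$ both lie in the root petal of $\tau_v$. If $v\prec w$ and $u\prec v$, then $v\sim_u w$ by hypothesis. If $v\prec w$ and $u\not\prec v$, then $u\not\prec w$ by (F2), so $v$ and $w$ both lie in the root petal of $\tau_u$.
\end{proof}

For a $\G$-forest $F$, let $\tau_F$ be the family whose petals at $u$ are the branches at $u$ and the root petal $\G_u-U(u)$.

\begin{cor}\label{cor:essential}
The map $F\mapsto\tau_F$ is a bijection from the $\G$-forests to the essential vertex types. If $\tau$ is any vertex type and $F$ is the order $\prec_\tau$, then $\tau\le\tau_F$.
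\end{cor}

\begin{proof}
By Lemma \ref{lem:key}, a family $\tau$ is a vertex type exactly when $\prec_\tau$ is a $\G$-forest and every canonical petal is a union of its branches. Splitting a canonical petal does not change $\prec_\tau$. So such a petal can be split if and only if it contains more than one branch.
\end{proof}

A {\sl successor} of $u$ in a $\G$-forest is a $\prec$-minimal element of $U(u)$. Every branch at $u$ contains a successor of $u$.

\begin{lem}\label{lem:stem}
The successors of $u$ in a given branch $P$ at $u$ all lie in one component $A_P$ of $\G_u$.
\end{lem}

\begin{proof}
Let $w\in U(u)$. By (F2), any two distinct successors $v$ of $u$ with $v\preceq w$ are adjacent. So all such successors lie in one component $\rho(w)$ of $\G_u$. A successor $v$ lies in $\rho(v)$, so it suffices to show that $\rho$ is constant on branches.

Clearly $\rho(w)=\rho(w')$ if $w\prec w'$. Let $w,w'\in U(u)$ be adjacent, and choose successors $v\preceq w$ and $v'\preceq w'$ of $u$. If $w'\notin\st(v)$, then $v\ne w$, so $v\prec w$. Then (F1) gives $v\prec w'$, whence $\rho(w)=\rho(w')$. The case $w\notin\st(v')$ is symmetric. In the remaining case, consecutive terms of $v,w',w,v'$ are equal or adjacent vertices of $\G_u$, so again $\rho(w)=\rho(w')$.
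\end{proof}

\section{Computing $H^*(\POut(\A))$}\label{sec:out}

\subsection{A union of tori}
Let $T=(L\otimes\R)/L$. Its points are the families of functions $x_u\colon\G_u\to\R/\Z$ that are constant on components and vanish at $m_u$. For a vertex type $\tau$, let $L_\tau\le L$ and $T_\tau\le T$ consist of the families that are constant on the petals of $\tau$. Then $T_\tau$ is a torus with fundamental group $L_\tau$, and it has one coordinate for each canonical petal. Put
$$X=\bigcup_{\tau\in\Wh_\G}T_\tau\subseteq T.$$
Cutting the unit cube along the hyperplanes where two coordinates agree gives $T$ a cell structure in which every $T_\tau$ is a subcomplex.

\begin{prop}\label{prop:model}
The space $X$ is a $K(G,1)$, and the inclusion $X\subseteq T$ induces $\pi$ on fundamental groups.
\end{prop}

\begin{proof}
The group $G_\tau$ is abelian, and $\pi$ takes its canonical generators to a basis of $L_\tau$. So $\pi\colon G_\tau\to L_\tau$ is an isomorphism. Clearly $L_\sigma\cap L_\tau=L_{\sigma\wedge\tau}$ and $T_\sigma\cap T_\tau=T_{\sigma\wedge\tau}$. As $G_{\sigma\wedge\tau}\le G_\sigma\cap G_\tau$ and $\pi$ is injective on $G_\tau$, we also get $G_\sigma\cap G_\tau=G_{\sigma\wedge\tau}$.

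Following \cite{AH}, let $E$ be the simplicial complex with vertex set $G$ whose simplices are the nonempty finite subsets of the cosets $gG_\tau$. Sending a simplex to the smallest such coset containing it is a map of posets. The preimage of the set of cosets contained in $gG_\tau$ is the full simplex on $gG_\tau$, which is contractible. By Quillen's fibre lemma \cite[Proposition 1.6]{Qui}, $E\simeq\MM_\G$, so $E$ is contractible. An element of $G$ stabilizing a simplex has finite order and lies in a conjugate of some $G_\tau$, so it is trivial. Hence $Z=E/G$ is a $K(G,1)$.

The image $Z_\tau\subseteq Z$ of the full simplex on $G_\tau$ is the quotient of that simplex by $G_\tau$, so it is a $K(G_\tau,1)$. These subcomplexes cover $Z$. A simplex containing $1$ maps into $Z_\tau$ exactly when it is contained in $G_\tau$, so $Z_\sigma\cap Z_\tau=Z_{\sigma\wedge\tau}$.

Extend $\pi$ affinely over simplices to a map $E\to L\otimes\R$. This descends to a map $f\colon Z\to T$ inducing $\pi$. Each restriction $Z_\tau\to T_\tau$ is a map of aspherical complexes inducing an isomorphism of fundamental groups, so it is a homotopy equivalence. By induction on $k$, so is
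$$f\colon Z_{\tau^1}\cup\dots\cup Z_{\tau^k}\to T_{\tau^1}\cup\dots\cup T_{\tau^k}$$
for any vertex types $\tau^1,\dots,\tau^k$. Indeed, on both sides the last piece meets the union of the others in the union of the $k-1$ pieces indexed by the $\tau^i\wedge\tau^k$, so the gluing lemma for homotopy equivalences applies. Taking all vertex types gives $Z\simeq X$.
\end{proof}

Thus $H^*(G)=H^*(X)$, and $\bar\gamma^u_A$ is the pullback of the generator of $H^1(\R/\Z)$ under the coordinate $x\mapsto x_u(A)$.

\subsection{The cells}
For a $\G$-forest $F$, write $T_F$ for $T_{\tau_F}$ and choose an orientation of this torus.

\begin{prop}\label{prop:homology}
The group $H_*(X)$ is free abelian with basis the fundamental classes $[T_F]$, where $F$ runs over the $\G$-forests.
\end{prop}

\begin{proof}
For $x\in T$ put $\supp(x)=\{(u,w)\mid x_u(w)\ne0\}$. If $x\in X$, then the level sets of the $x_u$ form a coarsening of a vertex type, hence a vertex type $\tau$, and $\prec_\tau$ is $\supp(x)$. By Corollary \ref{cor:essential},
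\begin{equation}\label{eq:supp}
\supp(x)\text{ is a $\G$-forest and }x\in T_{\supp(x)}\qquad\text{for all }x\in X.
\end{equation}
Every point of $T_F$ has support contained in $F$. The support equals $F$ exactly on the open cube $e_F\subseteq T_F$ where all the coordinates of $T_F$ are nonzero.

List the $\G$-forests as $F_1,\dots,F_N$ in order of nondecreasing cardinality, and put $X_k=T_{F_1}\cup\dots\cup T_{F_k}$. By \eqref{eq:supp}, $X_k$ is the set of points of $X$ whose support is one of $F_1,\dots,F_k$. So $X_N=X$, and for $F=F_k$ we have $T_F\cap X_{k-1}=T_F-e_F$. By excision,
$$H_*(X_k,X_{k-1})\cong H_*(T_F,T_F-e_F)$$
is infinite cyclic, generated by the image of $[T_F]\in H_*(X_k)$. The long exact sequence of the pair therefore splits into short ones and gives $H_*(X_k)=H_*(X_{k-1})\oplus\Z[T_F]$.
\end{proof}

\subsection{The monomial basis}
Using Lemma \ref{lem:stem}, associate with each $\G$-forest $F$ the class
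$$\mu_F=\prod_{u\in V}\ \prod_{P\text{ a branch at }u}\bar\gamma^u_{A_P}\ \in H^{\rk(\tau_F)}(G),$$
with the factors taken in any order.

\begin{teo}\label{teo:basis}
The classes $\mu_F$ form a $\Z$-basis of $H^*(G)$.
\end{teo}

\begin{proof}
By Proposition \ref{prop:homology}, $H^*(X)$ is the dual of the free abelian group on the $[T_F]$. The functions $x\mapsto x_u(A_P)$ are the coordinates of $T_F$, so $\langle\mu_F,[T_F]\rangle=\pm1$.

Suppose that $F\not\subseteq F'$. The order $F$ is the transitive closure of its pairs $(u,v)$ with $v$ a successor of $u$, so one of these pairs is not in $F'$. Then $x_u(v)$ vanishes on $T_{F'}$. By Lemma \ref{lem:stem}, $v$ lies in one of the $A_P$, so a factor of $\mu_F$ restricts to zero on $T_{F'}$, and $\langle\mu_F,[T_{F'}]\rangle=0$. The matrix of the pairing is thus triangular with diagonal entries $\pm1$.
\end{proof}

By Corollary \ref{cor:essential}, exactly $K_q$ of the $\mu_F$ have degree $q$, and each is a product of classes $\bar\gamma^u_A$. This proves Theorem A.

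\begin{ej}
Let $\G$ have vertices $v_1<\dots<v_5$ and the single edge $v_1v_2$. In a $\G$-forest, nothing lies below $v_1$ or $v_2$, and the order on $\{v_3,v_4,v_5\}$ is an ordinary rooted forest. There are $1$, $6$ and $9$ of these with three, two and one trees respectively. Each of $U(v_1)$ and $U(v_2)$ is an arbitrary union of trees not containing $v_3$. Hence
$$\sum_qK_qt^q=(1+t)^4+6t(1+t)^2+9t^2=1+10t+27t^2+10t^3+t^4,$$
in agreement with the enumeration of $\Wh_\G$ for this graph in \cite{Ard}.
\end{ej}

\section{Computing $H^*(\PAut(\A))$}\label{sec:aut}

Our assumption on $\G$ says that $\A$ has trivial centre, so there is an extension
$$1\to\A\to\PAut(\A)\to G\to1.$$
Let $u^*\in H^1(\A)$, for $u\in V$, be the basis dual to $V$. The Salvetti complex shows that the products $\prod_{u\in\Delta}u^*$, over the cliques $\Delta$ of $\G$ including the empty one, form a basis of $H^*(\A)$; see \cite{Cha}.

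For $w\in\G_u$, write $\gamma_{uw}=\gamma^u_A$, where $A$ is the component containing $w$. Since $v\in\A$ maps to $\prod_AC^v_A$, the class $\gamma_{um_u}$ restricts to $u^*$. So the classes $t_\Delta=\prod_{u\in\Delta}\gamma_{um_u}$ restrict to a basis of $H^*(\A)$. The Leray--Hirsch theorem \cite[Theorem 4D.1]{Hat}, applied to the bundle of classifying spaces of the extension, gives the following.

\begin{prop}\label{prop:LH}
The ring $H^*(\PAut(\A))$ is a free $H^*(G)$-module with basis the classes $t_\Delta$.
\end{prop}

Together with Theorem A, this proves Theorem B.

\section{The cohomology ring $H^*(\PAut(\A))$}\label{sec:ring}

We first present $H^*(G)$, by rewriting an arbitrary monomial in terms of forest monomials. For free groups, a reduction to forest monomials appears in \cite[Section 6]{JMM}.

\subsection{The outer group}
Take a generator $y^u_A$ for each $u\in V$ and each canonical component $A$ of $\G_u$. Write $y_{uw}=y^u_A$ if $w\in A$, and put $y_{uw}=0$ for all other pairs $(u,w)\in V\times V$. Let $\bar R$ be the exterior algebra on these generators modulo the relations
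\begin{equation}\label{eq:rel}
(y_{uw}-y_{uv})(y_{vw}-y_{vu})=0\qquad\text{for every independent triple }(u,v,w).
\end{equation}
Under $y^u_A\mapsto\bar\gamma^u_A$, one of the two factors in \eqref{eq:rel} restricts to zero on any given $T_\tau$, by \eqref{eq:V}. By Proposition \ref{prop:homology}, a class that vanishes on every $T_\tau$ is zero. So we obtain a ring homomorphism $\bar R\to H^*(G)$.

\begin{lem}\label{lem:identities}
The following hold in $\bar R$.
\begin{itemize}
\item[(a)] $y_{uv}y_{vu}=0$ for all $u,v$.
\item[(b)] $y_{uw}y_{vw}=y_{uv}y_{vw}+y_{uw}y_{vu}$ for every independent triple $(u,v,w)$.
\item[(c)] $y_{uv}y_{vw}\in y_{uw}\bar R$ for all $u,v,w$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), we may assume that $v\in\G_u$ and $m_u\le m_v$. Put $w=m_u$. If $w\in\st(v)$, then $y_{uv}=y_{uw}=0$. Otherwise $w=m_v$, and \eqref{eq:rel} reads $y_{uv}y_{vu}=0$. Part (b) follows from \eqref{eq:rel} and (a). For (c), we may assume that $u,w\in\G_v$. If $w\in\st(u)$, then $y_{vw}=y_{vu}$ and (a) applies. Otherwise (b) applies.
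\end{proof}

By a {\sl monomial} we mean a product $\mu$ of distinct generators that is nonzero in $\bar R$. Draw an arrow $u\to w$ whenever $y_{uw}$ is one of its factors, and let $F(\mu)$ be the transitive closure of this relation.

\begin{lem}\label{lem:closure}
If $(u,w)\in F(\mu)$, then $\mu\in y_{uw}\bar R$. The relation $F(\mu)$ is a strict partial order satisfying {\rm(F1)}.
\end{lem}

\begin{proof}
Take a shortest path $u=u_0\to\dots\to u_k=w$ with $k\ge1$. Its arrows come from distinct factors of $\mu$, so repeated use of Lemma \ref{lem:identities}(c) gives $\mu\in y_{uw}\bar R$. Hence $y_{uw}\neq0$, so $w$ lies in a canonical component of $\G_u$. In particular $w\ne u$.

Let $w'\in\G_u$ be adjacent to $w$, and let $i$ be the largest index with $w'\notin\st(u_i)$. Then $i<k$, and $w'$ and $u_{i+1}$ are equal or adjacent vertices of $\G_{u_i}$. So $u_i\to w'$, and $(u,w')\in F(\mu)$. This proves (F1).
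\end{proof}

\begin{prop}\label{prop:outring}
The homomorphism $\bar R\to H^*(G)$ is an isomorphism.
\end{prop}

\begin{proof}
For a $\G$-forest $F$, let $y_F$ be the product of the distinct generators $y_{uv}$ with $v$ a successor of $u$. It maps to $\pm\mu_F$, so by Theorem \ref{teo:basis} it suffices to show that each monomial $\mu$ lies in the span of the $y_F$. We use downward induction on the cardinality of $F=F(\mu)$, and write $\prec$ for this order.

Suppose first that (F2) holds, so that $F$ is a $\G$-forest. If $v$ is a successor of $u$, then $u\to v$. Hence $y_F$ divides $\mu$, and $F(y_F)=F$. Any further factor $y_{uw}$ of $\mu$ would satisfy $u\prec w$. Lemma \ref{lem:closure} would then give $y_F\in y_{uw}\bar R$, and so $\mu=0$. Therefore $\mu=\pm y_F$.

Now suppose that some triple $(u,v,w)$ violates (F2). Choose one with $w$ minimal for $\prec$. With $w$ fixed, choose it so that neither $u$ nor $v$ can be replaced by a $\prec$-larger vertex. We claim that $u\to w$. If not, there is a vertex $p$ with $u\prec p\prec w$. Either $p\prec v$ or $p\in\st(v)$ would give $u\prec v$, the latter by (F1). Also $v\prec p$ is excluded by the minimality of $w$. So $(p,v,w)$ violates (F2), contrary to the choice of $u$. This proves the claim, and in the same way $v\to w$.

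Thus $\mu=\pm y_{uw}y_{vw}\nu$, where $\nu$ is the product of the remaining factors, and Lemma \ref{lem:identities}(b) gives
$$\pm\mu=y_{uv}y_{vw}\nu+y_{uw}y_{vu}\nu.$$
Suppose that the first term $\mu'$ is nonzero. It has arrows $u\to v\to w$. The only arrows of $\mu$ that it lacks go from $u$ to the component of $w$ in $\G_u$, and these lie in $F(\mu')$ by (F1). So $F(\mu')$ contains $F$ and also the new pair $(u,v)$, and the inductive hypothesis applies to $\mu'$. The second term is handled by exchanging $u$ and $v$.
\end{proof}

\subsection{Proof of Theorem C}
Let $R$ be the ring presented in Theorem C. We write $z^u_A$ for its generators, to distinguish them from the cohomology classes, and $z_{uw}=z^u_A$ for $w\in A$. Its relations are equivalent to
\begin{equation}\label{eq:relR}
z_{uv}z_{vu}=0,\qquad(z_{uw}-z_{uv})(z_{vw}-z_{vu})=0,
\end{equation}
for all distinct non-adjacent $u,v$ and all independent triples $(u,v,w)$ respectively. Indeed, the second relation is trivial if $w\in D^v\cup D^u$. Otherwise the component of $w$ in $\G_u$ misses $\st(v)$ and its component in $\G_v$ misses $\st(u)$. These two components then coincide, so $w$ lies in a shared component, and expanding the product gives the relation in Theorem C.

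The relations \eqref{eq:relR} hold for the classes $\gamma_{uw}$. The second is the pullback of \eqref{eq:rel}, because $\bar\gamma^u_A$ pulls back to $\gamma^u_A-\gamma_{um_u}$. For the first we use a map to a free group, as in \cite{Ard}. Killing all vertices other than $u$ and $v$ gives a free quotient $\Phi=\langle u,v\rangle$ of $\A$, on which $\PAut(\A)$ acts. The generators $C^u_{D^v}$ and $C^v_{D^u}$ act as conjugation by $u$ and by $v$, and the other generators act trivially. So $\gamma_{uv}$ and $\gamma_{vu}$ are pulled back along a homomorphism $\PAut(\A)\to\Inn(\Phi)\cong\Phi$, and $H^2(\Phi)=0$.

We therefore have ring homomorphisms $\bar R\to R\to H^*(\PAut(\A))$, given by $y^u_A\mapsto z^u_A-z_{um_u}$ and $z^u_A\mapsto\gamma^u_A$. Modulo the ideal of $R$ generated by the images of the $y^u_A$, each $z_{uw}$ equals $z_{um_u}$, and so $z_{um_u}z_{vm_v}$ vanishes for non-adjacent $u,v$. The quotient is thus spanned by the products $z_\Delta=\prod_{u\in\Delta}z_{um_u}$ over cliques $\Delta$. By induction on degree, the $z_\Delta$ generate $R$ as an $\bar R$-module. Consider
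$$\bigoplus_\Delta\bar R\longrightarrow R\longrightarrow H^*(\PAut(\A)),$$
where the first map sends $(a_\Delta)$ to $\sum_\Delta a_\Delta z_\Delta$. The first map is surjective, and the composite is bijective by Propositions \ref{prop:LH} and \ref{prop:outring}. Hence the second map is an isomorphism. \qed

\end{document}
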